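\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\grad}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}

\begin{document}

\title{A short proof of the maximum principle\\ for the Muskat problem with a jump of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the interface between two fluids of equal viscosity in a porous medium, with the heavier one underneath. C\'ordoba and Gancedo proved that its $L^\infty$ norm never exceeds the initial one. We obtain their theorem from one inequality for the slopes of the chords issuing from a highest point. The same few lines cover curves and surfaces, periodic or flat at infinity, with no integration by parts and no evaluation of terms at infinity.
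\end{abstract}

\section{Introduction}

When two immiscible liquids, such as water and oil, share a porous medium, the surface between them is carried by the flow. Finding its motion is the problem posed by Muskat \cite{Muskat}. Each liquid is incompressible and obeys Darcy's law
$$
\frac{\mu}{\kappa}v=-\grad p-(0,0,\mathrm{g}\,\rho),
$$
which relates the velocity $v$ to the pressure $p$ and the density $\rho$ through the viscosity $\mu$, the permeability $\kappa$ and gravity $\mathrm{g}$. In two dimensions the same law governs the Hele--Shaw cell studied by Saffman and Taylor \cite{ST}. Here the viscosities are equal, surface tension is absent, and $\mu=\kappa=\mathrm{g}=1$.

C\'ordoba and Gancedo \cite{CG1} showed that a graph $f(x,t)$, with density $\rho_1$ above it and $\rho_2$ below it, evolves by
\begin{equation}\label{ec}
\begin{split}
f_t(x,t)&=c\;PV\!\int_{\R^d}\frac{(\grad f(x,t)-\grad f(x-y,t))\cdot y}{[|y|^2+(f(x,t)-f(x-y,t))^2]^{(d+1)/2}}\,dy,\\
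f(x,0)&=f_0(x),
\end{split}
\end{equation}
where $d\in\{1,2\}$ is the dimension of the interface and $c=(\rho_2-\rho_1)/(2^d\pi)$. In the stable case $\rho_2>\rho_1$ they solved \eqref{ec} locally in time. In \cite{CG2} they proved the maximum principle
$$
\|f\|_{L^\infty}(t)\leq\|f_0\|_{L^\infty}.
$$
They differentiate $\max_x f$ in time by Rademacher's theorem, as in \cite{CC}, integrate by parts at the maximum, and show that one of the two resulting integrals vanishes. This last step uses an explicit primitive when $d=1$, and a second integration by parts, against the fundamental solution of the Laplacian, when $d=2$. Khan, Suen and Tang \cite{KST} have recently adapted that scheme to more singular kernels.

The shortest argument we know of in the literature goes through a second form of the equation,
\begin{equation}\label{ec2}
f_t(x,t)=c\;PV\!\int_{\R^d}\frac{\grad f(x,t)\cdot y-(f(x,t)-f(x-y,t))}{[|y|^2+(f(x,t)-f(x-y,t))^2]^{(d+1)/2}}\,dy.
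\end{equation}
It appears for $d=1$ in \cite[section 5]{CG2} and is the starting point of Cameron \cite{Ca1,Ca2} in both dimensions. Its integrand has a sign at a maximum. Chen, Nguyen and Xu \cite{CNX} use this, for a regularization of \eqref{ec2}, to conclude that the maximum has a nonpositive time derivative. On this route the work lies in passing from \eqref{ec} to \eqref{ec2}, which is an exact cancellation in an improper integral. One has to recognize the difference of the two integrands as a divergence, and then show that its flux vanishes in the limit, both at the origin and at infinity.

We show that this cancellation is not needed. Seen from a highest point, the chords of the graph have downward slopes $u(r)\geq0$, where $r$ is the horizontal distance, and therefore
$$
\frac{(ru)'}{r}\geq u'.
$$
This inequality gives the sign of \eqref{ec} on every bounded segment starting at that point. No opposite directions have to be paired, no primitive has to be computed, and the far field is never examined. We also avoid differentiating the maximum. In section 2 we express \eqref{ec} through the slopes, and in section 3 we prove the theorem. Section 4 contains an application to the kernels of \cite{KST}.

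The slopes are standard variables for this equation, and the product rule $(ru)'=ru'+u$ also underlies the computations of \cite{CG2} and the identity \eqref{ec2}. Our contribution is to use it as an inequality on a segment, so that the sign of $u$ does the work of the cancellation. The subtraction of $\ep t$ in section 3 is the classical device for parabolic equations (see \cite[section 7.1.4]{Evans}).

\section{Writing the equation in terms of slopes}

Let $\Omega$ be $\R^d$ or $\T^d$, with functions on $\T^d$ regarded as periodic functions on $\R^d$. For $\rho_2>\rho_1$ and $f_0\in H^k(\Omega)$, $k\geq d+2$, the existence theorem of \cite{CG1} provides $T>0$ and a unique solution of \eqref{ec} in $C([0,T];H^k)\cap C^1([0,T];H^{k-1})$. We quote it only to say which solution is meant. By Sobolev embedding,
\begin{equation}\label{class}
f\in C^1(\Omega\times[0,T])\cap C([0,T];L^\infty),\qquad |f(\cdot,t)|\ \mbox{attains its supremum for each } t,
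\end{equation}
the latter because $f(\cdot,t)$ is periodic or tends to zero at infinity. The principal value in \eqref{ec} is the limit of the integrals over $\delta<|y|<R$ as $\delta\to0$ and $R\to\infty$.

Fix $x$ and $t$. For a unit vector $\omega$, define the drop and the slope in the direction $-\omega$ by
$$
h(r)=f(x,t)-f(x-r\omega,t),\qquad u(r)=\frac{h(r)}{r}.
$$
At $y=r\omega$, the numerator in \eqref{ec} is $r(h'(0)-h'(r))$ and the denominator is $r^{d+1}(1+u^2)^{(d+1)/2}$. Since $dy=r^{d-1}dr\,d\omega$, the equation reads
\begin{equation}\label{polar}
f_t(x,t)=c\lim_{\substack{\delta\to0\\ R\to\infty}}\int_{|\omega|=1}\int_\delta^R\frac{h'(0)-h'(r)}{r}\,w(u(r))\,dr\,d\omega,
\end{equation}
with $w(s)=(1+s^2)^{-(d+1)/2}$. For $d=1$ the outer integral is the sum over $\omega=\pm1$. All we need to know about the continuous function $w$ is that $0\leq w\leq1$.

\section{Two and three dimensional cases (1-D and 2-D interfaces)}

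The following statement comprises Theorems 3.1 and 4.1 of \cite{CG2}.

\begin{thm}\label{main}
Suppose that $\rho_2>\rho_1$ and $f_0\in H^k(\Omega)$, with $k\geq3$ if $\Omega=\R$ or $\T$, and $k\geq4$ if $\Omega=\R^2$ or $\T^2$. Then, on any interval $[0,T]$ of existence, the solution of \eqref{ec} obeys
$$
\|f\|_{L^\infty}(t)\leq\|f_0\|_{L^\infty}.
$$
\end{thm}
Proof: Let $x$ be a point where $f(\cdot,t)$ takes its maximum. Then $h'(0)=0$ and $u\geq0$ in every direction, so $h'/r=u'+u/r\geq u'$. Hence
\begin{equation}\label{key}
-\int_\delta^R\frac{h'}{r}\,w(u)\,dr\;\leq\;-\int_\delta^R u'\,w(u)\,dr\;=\;\int_{u(R)}^{u(\delta)}w(s)\,ds\;\leq\;u(\delta),
\end{equation}
where the last step uses $u\geq0$ and $0\leq w\leq1$. As $\grad f(x,t)=0$, we have $u(\delta)\to0$ when $\delta\to0$, uniformly in $\omega$. Thus \eqref{polar} gives $f_t(x,t)\leq0$ at every such point.

Now put $N(t)=\|f\|_{L^\infty}(t)$, take $\ep>0$, and let $t_0$ maximize the continuous function $N(t)-\ep t$ on $[0,T]$. Suppose that $t_0>0$. Since $-f$ also solves the equation, we may assume that $N(t_0)=f(x_0,t_0)$ for some $x_0$. For $t<t_0$,
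$$
f(x_0,t)-\ep t\leq N(t)-\ep t\leq f(x_0,t_0)-\ep t_0,
$$
so $f_t(x_0,t_0)\geq\ep$, contrary to the previous paragraph. Therefore $t_0=0$, that is, $N(t)\leq N(0)+\ep t$ on $[0,T]$. We let $\ep\to0$. \hfill$\square$

\medskip

The proof applies in any dimension, with any $c>0$, to every solution satisfying \eqref{class}. The radius $R$ may depend on $\omega$ in \eqref{key}, so the principal value can equally be taken over squares.

The dissipation can be recovered from the same line. If the term $u\,w(u)/r$ is kept in \eqref{key} instead of being discarded, monotone convergence gives, at a maximum,
$$
f_t(x,t)\leq-c\int_{\R^d}\frac{f(x,t)-f(x-y,t)}{[|y|^2+(f(x,t)-f(x-y,t))^2]^{(d+1)/2}}\,dy.
$$
This is the bound on which the decay rates in \cite{CG2} rest.

\section{More singular kernels}

Because \eqref{key} holds for every $R$, it can be averaged in $R$. This yields the maximum principle for the generalized model, which was established for $\Omega=\R^2$ in \cite{KST}.

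\begin{prop}
Let $c>0$ and $0<\al<1$, and replace the exponent $(d+1)/2$ in \eqref{ec} by $(d+1+\al)/2$. If $f$ is a solution which satisfies \eqref{class} and is $C^2$ in $x$, then
$$
\|f\|_{L^\infty}(t)\leq\|f_0\|_{L^\infty}.
$$
\end{prop}
Proof: At a maximum of $f(\cdot,t)$, the integrand in \eqref{polar} becomes $r^{-\al}a(r)$, where
$$
a(r)=-\frac{h'(r)}{r}\,w(u(r)),\qquad w(s)=(1+s^2)^{-(d+1+\al)/2}.
$$
The function $a$ is bounded on $(0,R]$, uniformly in $\omega$, because $f$ is $C^2$ and $h'(0)=0$. Letting $\delta\to0$ in \eqref{key}, we find $A(s):=\int_0^s a(r)\,dr\leq0$ for all $s>0$. Since $r^{-\al}=R^{-\al}+\al\int_r^R s^{-1-\al}ds$, Fubini's theorem gives
$$
\int_0^R r^{-\al}a(r)\,dr=R^{-\al}A(R)+\al\int_0^R s^{-1-\al}A(s)\,ds\leq0.
$$
So $f_t\leq0$ at every maximum, and the second paragraph of the proof of Theorem \ref{main} applies unchanged. \hfill$\square$

\end{document}
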